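\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=8.7in,textwidth=6.7in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fo}{f^{\circ}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Arbitrary hook length statistics]{Distributions of arbitrary hook length statistics in integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

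\begin{abstract}
Griffin, Ono and Tsai proved that, for fixed $t$, the number of $t$-hooks in a random partition of $n$ is asymptotically normal, while the number of hook lengths divisible by $t$ obeys a Gamma law. We treat the sum of an arbitrary weight over the hook lengths. Uniformly in the weight, which may depend on $n$, its normalized characteristic function agrees with that of an explicit quadratic polynomial in independent Bernoulli variables up to $O(n^{-1/4}\log n)$. These variables may be replaced by Gaussians for all weights supported in $[1,T]$ exactly when $\pi T/\sqrt{6n}-\frac12\log n+2\log\log n\to-\infty$. We also find the exact ranges for sets and for single lengths, a criterion for normality, and the joint law of the numbers of hooks of any finitely many lengths. The last result settles a problem of Peluse and Soundararajan on zeros in the character table of $S_n$.
\end{abstract}

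\maketitle

\section{Introduction and statement of results}

Much is known about the parts and the shape of a uniformly random partition of $n$, through the work of Fristedt \cite{Fristedt}, Pittel \cite{Pittel} and many others. Less is known about its hook lengths. Pittel \cite{Pittel} proved that the logarithm of their product is asymptotically normal, and Mutafchiev \cite{Mutafchiev} found the limit law of the hook length of a random cell. This paper concerns all additive statistics of hook lengths.

For a partition $\lambda$ with conjugate $\lambda'$, the cell $(i,j)$ has \emph{hook length} $\lambda_i+\lambda'_j-i-j+1$. Let $Y_t(\lambda)$ be the number of cells of hook length $t$. A \emph{weight} is a bounded function $f:\N\to\R$, which may depend on $n$, and we put
$$H_f(\lambda):=\sum_{t\ge1}f(t)Y_t(\lambda).$$
We write $\E_n$ for the average over the $p(n)$ partitions of $n$.

Griffin, Ono and Tsai \cite{GOT} proved two limit theorems for fixed $t$. First, $Y_t$ is asymptotically normal, with mean $\sim\sqrt{6n}/\pi$ and variance $\sim(\pi^2-6)\sqrt{6n}/2\pi^3$. Second, for $t\ge4$ the number of hook lengths in $t\N$ has a shifted Gamma limit. Lang, Wan and Xu \cite{LWX} added $t=2,3$; in terms of the size of the $t$-core, this law goes back to Lulov and Pittel \cite{LP} (see also \cite{AS}). Craig, Ono and Singh \cite{COS} proved the analogue of the first theorem for self-conjugate partitions. For growing $t$, the probability that $Y_t=0$ was estimated by Tyler \cite{Tyler} and by Peluse and Soundararajan \cite{PS}. These works use product formulas, such as those of Han \cite{Han}, which involve one value of $t$ at a time. The joint distribution of different hook lengths is pointed out as unknown in \cite[\S1]{PS}.

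To state our results, let
$$L:=\frac{\sqrt{6n}}{\pi},\qquad \beta:=\frac1L,\qquad m_t:=\frac{t}{e^{\beta t}-1},\qquad \omega_t:=\frac{t^2}{4\sinh^2(\beta t/2)},\qquad J(s,r):=\frac{\sinh s}{\cosh s+\cosh r}.$$
Adding a constant to $f$ only shifts $H_f$ on the partitions of $n$. We normalize by setting
$$c_f:=\frac{\sum_t f(t)\omega_t}{\sum_t\omega_t},\qquad \fo:=f-c_f,\qquad \mu_f:=c_fn+\sum_t\fo(t)m_t.$$
For each \emph{site} $x\in\Z+\frac12$, let $p_x:=1/(1+e^{\beta x})$ and $v_x:=p_x(1-p_x)$, and put $V_t:=\sum_xv_xv_{x+t}$. Let the $\eta_x$ be independent Bernoulli variables with means $p_x$, let $\xi_x:=\eta_x-p_x$, and let the $g_x$ be independent centered Gaussians with variances $v_x$. Define
\begin{equation}\label{Pdef}
P_f(z):=\sum_xa_xz_x-\sum_{x<y}\fo(y-x)z_xz_y,\qquad a_x:=\sum_t\fo(t)J(\beta x,\beta t).
\end{equation}
Both $P_f(\xi)$ and $P_f(g)$ have mean zero and variance
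$$\sigma_f^2:=\sum_xv_xa_x^2+\sum_t\fo(t)^2V_t,$$
which is positive unless $f$ is constant. With $d_x:=\big(a_x^2+\sum_{y\ne x}\fo(|x-y|)^2v_y\big)^{1/2}$, put
$$\Lambda_f:=\frac{1}{\sigma_f^3}\Big(\sum_xv_xd_x^3+\sum_t|\fo(t)|^3V_t\Big),\qquad
S_f:=\sup_{\substack{\theta\in\R\\0\le a<b\le2a+L}}\Big|\sum_{a<t\le b}\fo(t)e^{-\beta t/2}e^{it\theta}\Big|.$$
Let $\mathcal D_n(f)$ be the Kolmogorov distance between $H_f-\mu_f$, for a random partition of $n$, and $P_f(g)$. We call $H_f$ \emph{asymptotically normal} if $(H_f-\mu_f)/\sigma_f$ converges in law to a standard Gaussian.

\begin{theorem}\label{T1}
The following are true, with absolute implied constants.

\noindent
(1) For every $n\ge2$, every weight $f$ and every real $u$, we have
$$\E_ne^{iu(H_f-\mu_f)}=\E e^{iuP_f(\xi)}+O\big((1+|u|\sigma_f)^9\,n^{-1/4}\log n\big).$$

\noindent
(2) If $f$ is not constant, then $\xi$ may be replaced by $g$ at the cost of a further error $O(|u|^3\sigma_f^3\Lambda_f)$. If $\Lambda_f\to0$ as $n\to\infty$, then $\mathcal D_n(f)\to0$.

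\noindent
(3) If $\Lambda_f\to0$, then $H_f$ is asymptotically normal if and only if $S_f=o(\sigma_f)$.
\end{theorem}

\begin{remark}
The exponent $1/4$ is optimal, already for $Y_1$ (see Section~\ref{SecJoint}). We do not know whether the factor $\log n$ is needed. Part (3) explains the contrast between the two theorems of \cite{GOT}: normality fails when the weight correlates with an additive character.
\end{remark}

We next determine how long the hooks may be for the Gaussian model to hold for all weights at once. There are three different thresholds.

\begin{theorem}\label{T2}
Let $T=T(n)\in\N$, and let $(\mathcal C,\gamma)$ be one of the following:

\noindent
(1) all nonzero weights supported in $[1,T]$, with $\gamma=-2$;

\noindent
(2) the nonnegative ones, or only the indicators of nonempty subsets of $\{1,\dots,T\}$, with $\gamma=0$;

\noindent
(3) the indicators of single lengths $t\le T$, with $\gamma=1$.

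\noindent
Then $\sup_{f\in\mathcal C}\mathcal D_n(f)\to0$ if and only if
$$\frac{\pi T}{\sqrt{6n}}-\frac12\log n-\gamma\log\log n\longrightarrow-\infty.$$
\end{theorem}

Theorem~\ref{T1}(1) remains available beyond these thresholds, and it yields the joint law of the $Y_t$. Let
$$C(s,t):=\sum_xv_xJ(\beta x,\beta s)J(\beta x,\beta t)+\mathbf 1_{s=t}V_t-\frac{\omega_s\omega_t}{\sum_r\omega_r},\qquad\sigma_t^2:=C(t,t).$$

\begin{theorem}\label{T3}
Fix $k$, and let $t_1,\dots,t_k$ be distinct positive integers depending on $n$, with $m_{t_i}\to\ell_i\in[0,\infty]$. Put $X_i:=(Y_{t_i}-m_{t_i})/\sigma_{t_i}$ if $\ell_i=\infty$, and $X_i:=Y_{t_i}$ otherwise. Suppose that $C(t_i,t_j)/(\sigma_{t_i}\sigma_{t_j})\to\varrho_{ij}$ whenever $\ell_i=\ell_j=\infty$. Then $(X_1,\dots,X_k)$ converges in law. In the limit, the coordinates with $\ell_i=\infty$ form a centered Gaussian vector with covariances $\varrho_{ij}$. The others are Poisson with means $\ell_i$, independent of each other and of the Gaussian vector.
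\end{theorem}

\begin{example}
If $s,t=o(\sqrt n)$, then Riemann sums give $C(s,t)\sim L\big(\frac13+\frac16\mathbf 1_{s=t}-\frac3{\pi^2}\big)$. For $s=t$ this is the variance found in \cite{GOT}. For $s\ne t$ the limiting correlation is always
$$\frac{2\pi^2-18}{3\pi^2-18}=0.1498\dots.$$
\end{example}

The criterion in Theorem~\ref{T1}(3) is easy to apply.

\begin{cor}\label{C1}
The following are true.

\noindent
(1) Let $t\ge2$ and $1\le r\le t$ depend on $n$. The number of hook lengths congruent to $r$ modulo $t$ is asymptotically normal if and only if $t\to\infty$ and $m_r\to\infty$. If $m_r\to\ell<\infty$, its limit is Poisson with mean $\ell$.

\noindent
(2) Let $\mathcal A\subset\N$ be a fixed set with $\#(\mathcal A\cap[1,X])=\delta X+O(\sqrt X)$, where $0<\delta<1$. The number of hook lengths in $\mathcal A$ is asymptotically normal if and only if $\sup_\theta\big|\sum_{t\le X}(\mathbf 1_{\mathcal A}(t)-\delta)e^{it\theta}\big|=o(X)$.
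\end{cor}

\begin{example}
The number of squarefree hook lengths is not asymptotically normal (take $\theta=\pi$). The number of hook lengths with odd binary digit sum is, by Gelfond's bound \cite{Gelfond}.
\end{example}

Our last result concerns the characters of $S_n$. The value $\chi^\lambda_\mu$ vanishes if $Y_s(\lambda)=0$ for some part $s$ of $\mu$. Let $Z_{II}(n)$ count such pairs $(\lambda,\mu)$, and let $Z_I(n)$ count those with $Y_{\mu_1}(\lambda)=0$. Peluse and Soundararajan \cite{PS} proved that both are asymptotic to $2p(n)^2/\log n$. They left the asymptotics of the difference open, because it depends on the joint law of different hook lengths.

\begin{cor}\label{C2}
We have $Z_{II}(n)-Z_I(n)\sim2p(n)^2/(\log n)^2$.
\end{cor}

Section~\ref{Nuts} realizes a random partition of $n$ by conditioning the $\eta_x$ on two linear statistics, and proves two estimates which control the conditioning. In Section~\ref{Proofs} we remove the conditioning with a differential equation for a characteristic function, in the spirit of Tikhomirov \cite{Tikhomirov}, and deduce the results above. The passage from $\xi$ to $g$ is Lindeberg's method, as used for polynomials in \cite{Rotar,MOO}. The eigenvalue condition behind Theorem~\ref{T1}(3) is classical for quadratic forms (see \cite{deJong}).

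\section{Nuts and bolts}\label{Nuts}

We may assume that $n$ is large, and we often drop the subscript $f$. Let $\phi(s):=1/(1+e^s)$, $\kappa:=-\phi'$ and $\rho:=\sqrt\kappa=1/(2\cosh(s/2))$. Then $v_x=\kappa(\beta x)\asymp e^{-\beta|x|}$ and $J(s,r)=\phi(r-s)-\phi(r+s)$. We use the following elementary estimates freely:
\begin{gather*}
v_xv_{x+t}\asymp e^{-\beta t-2\beta\dist(x,[-t,0])},\qquad V_t\asymp m_t\asymp(L+t)e^{-\beta t},\qquad\omega_t\asymp(L+t)^2e^{-\beta t},\\
\sum_tm_t=n-\frac L2+O(1),\qquad\sum_t\omega_t\sim\frac{\pi^2L^3}{3},\qquad\sum_xv_xd_x^2\le2\sigma^2.
\end{gather*}
For $s\ge0$, the function $J(s,\cdot)$ decreases on $[0,\infty)$, is at most $1$, and has integral $s$. Hence
\begin{equation}\label{Jsum}
\sum_{j\ge0}J(s,\beta(r+jt))=\frac{Ls}{t}+O(1)\qquad(1\le r\le t).
\end{equation}

We recall the encoding of partitions by Maya diagrams (see \cite[\S2.7]{JK} and \cite{Okounkov}). It plays the role of Fristedt's conditioning device \cite{Fristedt}. Almost surely, there are a unique integer $q$ and a unique partition $\lambda$ with
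$$\{x:\eta_x=1\}=\{\lambda_i-i+\tfrac12+q:i\ge1\}.$$
We have $q=\sum_x\xi_x$ and
$$\mathcal E:=\sum_{x>0}x\eta_x+\sum_{x<0}|x|(1-\eta_x)=|\lambda|+q^2/2.$$
The probability of a configuration is proportional to $e^{-\beta\mathcal E}$. So $q$ and $\lambda$ are independent, and given $(q,\mathcal E)=(0,n)$, the partition $\lambda$ is uniform among the partitions of $n$. The symbols $\E$, $\Var$ and $\Cov$ refer to the unconditioned model.

The $t$-hooks of $\lambda$ correspond to the sites $x$ with $\eta_x=0$ and $\eta_{x+t}=1$. Since $(1-p_x)p_{x+t}=(p_x-p_{x+t})/(e^{\beta t}-1)$, we find that
\begin{equation}\label{Yt}
Y_t=\sum_x(1-\eta_x)\eta_{x+t}=m_t+\sum_xJ(\beta x,\beta t)\xi_x-\sum_x\xi_x\xi_{x+t}.
\end{equation}
Therefore
\begin{equation}\label{PH}
P_f(\xi)=H_f-\E H_f-c_f(|\lambda|-\E|\lambda|),
\end{equation}
and this equals $H_f-\mu_f$ when $|\lambda|=n$. Moreover, $\Cov(Y_t,\mathcal E)=\Cov(Y_t,|\lambda|)=-\partial m_t/\partial\beta=\omega_t$. So the choice of $c_f$ makes $P_f(\xi)$ uncorrelated with $\mathcal E$, and it is also uncorrelated with $q$. It follows as well that $C(s,t)$ is the covariance of the polynomials attached to the single lengths $s$ and $t$.

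Let $s_1^2:=\sum v_x\sim L$ and $s_2^2:=\sum x^2v_x\asymp L^3$, and put
$$w_x:=(1/s_1,x/s_2)\in\R^2,\qquad W:=\sum_xw_x\xi_x=\big(q/s_1,(\mathcal E-\E\mathcal E)/s_2\big).$$
Then $\sum v_xw_xw_x^{\top}$ is the identity matrix and $|w_x|\ll L^{-1/2}(1+\beta|x|)$. Since $\E\mathcal E=n+O(L)$, the event $(q,\mathcal E)=(0,n)$ reads $W=w^*$, where $|w^*|\ll L^{-1/2}$. The rectangle $\T:=[-\pi s_1,\pi s_1)\times[-\pi s_2,\pi s_2)$ is a fundamental domain for the lattice $\{\theta:\theta\cdot w_x\in2\pi\Z\text{ for all }x\}$.

Write $\partial_xP:=a_x-\sum_{y\ne x}\fo(|x-y|)\xi_y$, so that $\E(\partial_xP)^2=d_x^2$. Our first proposition shows that subtracting the single constant $c_f$ makes the whole gradient of $P$ almost orthogonal to that of $W$. Here $\|\cdot\|$ is the norm of $L^2(\R)$, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

\begin{prop}\label{Smooth}
Let $A(s):=\sum_t\fo(t)J(s,\beta t)$ and $\Gamma:=\sum_xv_xw_x\partial_xP$. For every weight $f$ we have
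$$\|\rho A\|\ll\sigma L^{-1/2},\qquad\|\rho A'\|\ll\sigma L^{-1/2}\log L,\qquad\|\Gamma\|_2\ll\sigma L^{-1/2}\log L.$$
\end{prop}

The second proposition replaces the minor arc estimates that a product formula would supply. Let $\B:=\{x:|x|\le L\}$, so that $\frac14\le p_x\le\frac34$ on $\B$. For a vector $z$, let $|z|$ be its Euclidean norm and $\|z\|_*:=(\sum_x\dist(z_x,2\pi\Z)^2)^{1/2}$. Write $\theta w:=(\theta\cdot w_x)_{x\in\B}$.

\begin{prop}\label{Osc}
The following are true.

\noindent
(1) Let $\B'$ be $\B$ with at most one site removed. In the variables $(\xi_x)_{x\in\B'}$, let $Q$ be a real multilinear quadratic form with $\|Q\|_2\le\sigma$, and let $R$ be a polynomial of degree at most $2$. For all $z\in\R^{\B}$ we have
$$\E\Big[R\exp\Big(iQ+i\sum_{x\in\B'}z_x\xi_x\Big)\Big]\ll(1+\sigma)^7\|R\|_2(1+\|z\|_*)^{-7}.$$

\noindent
(2) For all $b\in\R^{\B}$ we have
$$\int_\T\frac{d\theta}{(1+\|b+\theta w\|_*)^{7}}\ll1,\qquad\int_\T\frac{\min(|\theta|^2,L)\,d\theta}{(1+\|b+\theta w\|_*)^{7}}\ll1+|b|^2.$$
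\end{prop}

\subsection{Proof of Proposition~\ref{Smooth}}
Consider
$$A'(s)=\sum_{t\ne0}\fo(|t|)\kappa(s-\beta t)\qquad\text{and}\qquad B(s):=\sum_{t\ne0}\fo(|t|)(s-\beta t)\kappa(s-\beta t).$$
In the strip $|\Im s|\le1$, the function $\rho$ is holomorphic and $|\rho(s)|\ll\rho(\Re s)$. There the Cauchy--Schwarz inequality gives
$$|A'(s)|^2+|B(s)|^2\ll L\sum_{t\ne0}\fo(|t|)^2\kappa(\Re s-\beta t).$$
Since $L\int\kappa(s)\kappa(s-\beta t)ds\asymp V_{|t|}$, each $h\in\{\rho A',\rho B\}$ has $L^2$ norm $O(\sigma)$ on every horizontal line in the strip. So $\widehat h(k):=\int h(s)e^{iks}ds$ satisfies
\begin{equation}\label{PW}
\int|\widehat h(k)|^2e^{2|k|}dk\ll\sigma^2,\qquad\text{and in particular}\qquad\|h\|+\|h'\|\ll\sigma.
\end{equation}
For any $h$ with $h,h'\in L^2$, comparison with a step function gives
\begin{equation}\label{Sample}
\Big|\Big(\beta\sum_x|h(\beta x)|^2\Big)^{1/2}-\|h\|\Big|\le\beta\|h'\|.
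\end{equation}
Apply this to $\rho A$, using $a_x=A(\beta x)$ and $|\rho'|\le\rho/2$. We get $\|\rho A\|\le\beta^{1/2}\sigma+\beta\|\rho A'\|+\frac\beta2\|\rho A\|$, and the first bound follows.

Next write $\rho A'=(\rho A)'-\rho'A$. The frequencies $|k|\le\log L$ contribute $O(\|\rho A\|\log L)$ to its norm. By \eqref{PW}, the others contribute $O(\sigma/L)$. This proves the second bound.

We claim that $\|\rho B\|\ll\|\rho A'\|$. Let $\mathcal Kh$ be the convolution of $h'$ with $\log(1-e^{-|s|})$. Expanding the logarithm shows that $\mathcal K$ has Fourier multiplier $i(\pi\coth\pi k-1/k)$, for $|\Im k|<1$. Since $\widehat\kappa(k)=\pi k/\sinh\pi k$, we have $\mathcal K\kappa(s)=s\kappa(s)$, and so $B=\mathcal KA'$. The multiplier is bounded on the lines $\Im k=\pm\frac12$, whence $\|e^{\pm s/2}\mathcal Kh\|\ll\|e^{\pm s/2}h\|$. Now $\rho=e^{s/2}\phi=e^{-s/2}(1-\phi)\le e^{\pm s/2}$, and therefore
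$$\|\rho B\|\le\|e^{s/2}\mathcal K(\phi A')\|+\|e^{-s/2}\mathcal K((1-\phi)A')\|\ll\|\rho A'\|.$$

Finally, $\sum v_xw_xa_x=\Cov(P,W)=0$, so
$$\Gamma=-\sum_y\xi_y\big(A'(\beta y)/s_1,\ LB(\beta y)/s_2\big).$$
Thus $\|\Gamma\|_2^2\ll\beta\sum_yv_y(A'(\beta y)^2+B(\beta y)^2)$. By \eqref{Sample} and \eqref{PW}, this is $\ll\|\rho A'\|^2+\|\rho B\|^2+\beta^2\sigma^2$, which gives the third bound. \qed

\subsection{Proof of Proposition~\ref{Osc}}
We use hypercontractivity \cite[Ch.~10]{ODonnell} in the following form: a polynomial $R$ of degree at most $d$ in $(\xi_x)_{x\in\B}$ satisfies $\|R\|_p\ll_{d,p}\|R\|_2$ for $2\le p<\infty$.

(1) Let $r:=\|z|_{\B'}\|_*\ge\|z\|_*-\pi$. We may assume that $r\ge100(1+\sigma)$. For $U\subset\B'$, write
$$Q=Q_U+\sum_{x\in U}l_x\xi_x+Q',$$
where $Q_U$ involves only the variables in $U$, while $Q'$ and the linear forms $l_x$ involve only the others. Choose $U$ by including each site independently with probability $1/r$. Then $\|z|_U\|_*^2$ has mean $r$ and variance at most $\pi^2r$. The squared norms of the first two terms above have means at most $\sigma^2/r^2$ and $2\sigma^2/r$. By the inequalities of Chebyshev and Markov, we can fix $U$ with
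$$\|z|_U\|_*^2\ge r/2,\qquad\|Q_U\|_2\le2\sigma/r,\qquad\E|l|^2\ll\sigma^2/r.$$

Minkowski's inequality and hypercontractivity give $\E|l|^{14}\ll(\sigma^2/r)^7$. So the event $|l|^2>r/8$ has probability $O((\sigma/r)^{14})$, and it contributes $O(\|R\|_2(\sigma/r)^7)$. Off this event we have $\|z|_U+l\|_*^2\ge r/8$. Replacing $e^{iQ_U}$ by its Taylor polynomial of degree $6$ also costs $O(\|R\|_2(\sigma/r)^7)$. The product $\widetilde R$ of $R$ with this Taylor polynomial has degree at most $14$, and $\|\widetilde R\|_2\ll\|R\|_2$.

Now fix the variables outside $U$, with $|l|^2\le r/8$, and put $z':=z|_U+l$. The variance of $e^{iz_x'\xi_x}$ is $\delta_x:=2v_x(1-\cos z_x')$, so $\sum_{x\in U}\delta_x\gg r$. The orthogonal projection of $\prod_{x\in U}e^{iz'_x\xi_x}$ onto the polynomials of degree at most $14$ has squared norm
$$\sum_{\substack{I\subset U\\|I|\le14}}\prod_{x\in I}\delta_x\prod_{x\in U\setminus I}(1-\delta_x)\le2^{14}\prod_{x\in U}(1-\delta_x/2)\ll r^{-14}.$$
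Pairing with $\widetilde R$ and averaging over the other variables gives $O(\|R\|_2r^{-7})$. This proves (1).

(2) We first show that
\begin{equation}\label{Lower}
\|\theta w\|_*^2\gg\min(|\theta|^2,L)\qquad(\theta\in\T).
\end{equation}
Write $\theta=(\alpha_1s_1,\alpha_2s_2)$, and let $D:=\sum_{x\in\B}\cos\alpha_2x=\sin(|\B|\alpha_2/2)/\sin(\alpha_2/2)$. The left side of \eqref{Lower} is at least $2(|\B|-D\cos\alpha_1)$. If $|\alpha_2|>1/L$, then $|\B|-|D|\gg L$. Otherwise $D\ge|\B|/2$, and $(|\B|-D)+D(1-\cos\alpha_1)\gg L^3\alpha_2^2+L\alpha_1^2$. This gives \eqref{Lower}.

For $r\ge1$, any two points $\theta,\theta'$ of the set $\{\theta\in\T:\|b+\theta w\|_*\le r\}$ satisfy $\|(\theta-\theta')w\|_*\le2r$. If $r$ is below a small multiple of $\sqrt L$, then \eqref{Lower} and periodicity show that the set has area $O(r^2)$. Otherwise its area is at most $|\T|\ll L^2\ll r^4$. Hence $\int_\T(1+\|b+\theta w\|_*)^{-5}d\theta\ll1$. Both claims follow, since $\min(|\theta|^2,L)\ll\|b+\theta w\|_*^2+|b|^2$. \qed

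\section{Proofs of the theorems and corollaries}\label{Proofs}

\subsection{Proof of Theorem~\ref{T1}}
(1) Replacing $f$ by $uf$, we may take $u=1$. Put
$$\varepsilon:=(1+\sigma)^9L^{-1/2}\log L,\qquad\Phi:=P(\xi)+\theta\cdot(W-w^*),\qquad\psi(\theta):=\E e^{i\Phi}.$$
Fourier inversion gives $\E[e^{iP}\mathbf 1_{W=w^*}]=|\T|^{-1}\int_\T\psi$. We will show that
\begin{equation}\label{Goal}
\int_\T\psi(\theta)\,d\theta=2\pi\psi(0)+O(\varepsilon).
\end{equation}
Dividing \eqref{Goal} by its special case $f=0$ then proves (1).

The phase $\Phi$ is affine in $\xi_x$, with slope $\partial_x\Phi=\partial_xP+\theta\cdot w_x$. Let $\Phi^{x,y}$ be $\Phi$ with $\xi_x$ replaced by the real number $y$. An integration by parts in $y$ shows that
\begin{equation}\label{Rx}
R_x(\theta):=\E[\xi_xe^{i\Phi}]-iv_x\E[(\partial_x\Phi)e^{i\Phi}]
=-v_x\int_{-p_x}^{1-p_x}(1-2p_x-y)\,\E\big[(\partial_x\Phi)^2e^{i\Phi^{x,y}}\big]dy.
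\end{equation}
Since $\sum v_xw_x(\theta\cdot w_x)=\theta$, differentiating $\psi$ gives
\begin{equation}\label{ODE}
\Delta(\theta):=\nabla\psi(\theta)+\theta\psi(\theta)=-\E[(\Gamma+iw^*)e^{i\Phi}]+i\sum_xw_xR_x(\theta).
\end{equation}
We claim that
\begin{equation}\label{DeltaBound}
\sup_{|\theta|\le1}|\Delta(\theta)|+\int_{|\theta|\le\sqrt L}|\Delta(\theta)|\,d\theta\ll\varepsilon.
\end{equation}
For $\beta|x|>10\log L$ we use $|R_x|\le v_x(2+d_x+|\theta||w_x|)$. By Cauchy--Schwarz, these sites contribute $O((1+\sigma)L^{-4})$ to $\Delta$ when $|\theta|\le\sqrt L$, which is negligible. The other sites satisfy $|w_x|\ll L^{-1/2}\log L$, and summing over them gives
\begin{equation}\label{Near}
\sum v_x|w_x|\big(d_x^2+|w_x|^2(1+\sigma^2+d_x^2)\big)\ll(1+\sigma^2)L^{-1/2}\log L.
\end{equation}
The supremum in \eqref{DeltaBound} is now bounded by taking absolute values in \eqref{Rx} and \eqref{ODE} and using Proposition~\ref{Smooth}.

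For the integral, condition on the variables outside $\B$. Then $P$ is a constant plus $\sum_{x\in\B}b_x\xi_x+Q$, where $\|Q\|_2\le\sigma$ and $\E|b|^2\ll\sigma^2$. Applying Proposition~\ref{Osc} with $z=b+\theta w$ and averaging gives
\begin{equation}\label{Tails}
\int_\T\big|\E[(\Gamma+iw^*)e^{i\Phi}]\big|d\theta\ll(1+\sigma)^7(\|\Gamma\|_2+|w^*|)\ll\varepsilon,\qquad\int_\T\min(|\theta|^2,L)|\psi|\,d\theta\ll(1+\sigma)^9.
\end{equation}
We treat $\Phi^{x,y}$ in the same way, with $\B'=\B\setminus\{x\}$, and with $b_x=0$ if $x\in\B$. Now $\E|b|^2\ll\sigma^2+d_x^2$. By hypercontractivity, the conditional $L^2$ norm of $(\partial_x\Phi)^2$ is at most a constant times the sum of $|\theta|^2|w_x|^2$ and the conditional mean of $(\partial_xP)^2$. Hence
$$\int_{|\theta|\le\sqrt L}|R_x|\,d\theta\ll(1+\sigma)^7v_x\big(d_x^2+|w_x|^2(1+\sigma^2+d_x^2)\big),$$
and \eqref{Near} completes the proof of \eqref{DeltaBound}.

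By \eqref{Tails}, the integral of $|\psi|$ over $\{\theta\in\T:|\theta|\ge\sqrt L/2\}$ is $O(\varepsilon)$. So there is a radius $r_0\in[\sqrt L/2,\sqrt L]$ with $\int_{S^1}|\psi(r_0\zeta)|d\zeta\ll\varepsilon$. In polar coordinates we have
$$\int_{|\theta|\le r_0}\frac{\theta\cdot\Delta(\theta)}{|\theta|^2}d\theta
=\int_{S^1}\int_0^{r_0}(\partial_r\psi+r\psi)\,dr\,d\zeta
=\int_{S^1}\psi(r_0\zeta)d\zeta-2\pi\psi(0)+\int_{|\theta|\le r_0}\psi\,d\theta.$$
The left side is $O(\varepsilon)$ by \eqref{DeltaBound}, and \eqref{Goal} follows.

\smallskip
(2) Replace the $\xi_x$ by the $g_x$ one at a time. The first two moments match, and $\E|\xi_x|^3+\E|g_x|^3\ll v_x$. So the step at $x$ changes the characteristic function by $O(|u|^3v_x\E|\partial_xP|^3)$, where $\partial_xP$ is evaluated at a mixture of the two families. Rosenthal's inequality gives $\E|\partial_xP|^3\ll d_x^3+\sum_{y\ne x}|\fo(|x-y|)|^3v_y$. Summing over $x$ gives the stated error.

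If $\Lambda_f\to0$, then $(H_f-\mu_f)/\sigma$ and the tight family $P(g)/\sigma$ have the same limit along any subsequence on which the latter converges. By the Carbery--Wright inequality \cite{CW}, a Gaussian polynomial of degree at most $2$ and variance $1$ lies in a given interval of length $\delta$ with probability $O(\sqrt\delta)$. So these limits have no atoms, and $\mathcal D_n(f)\to0$.

\smallskip
(3) Let $\F$ be the Hilbert--Schmidt matrix with zero diagonal and entries $\fo(|x-y|)\sqrt{v_xv_y}$. Denote its eigenvalues by $\nu_j$ and its operator norm by $\|\F\|$. Diagonalizing gives
$$P(g)=\sum_j\big(\alpha_jZ_j-\tfrac12\nu_j(Z_j^2-1)\big)$$
with independent standard Gaussians $Z_j$. The cumulant of order $k\ge3$ is $O_k(\|\F\|^{k-2}\sigma^2)$, and the fourth cumulant is $\sum(3\nu_j^4+12\alpha_j^2\nu_j^2)$. All moments of $P(g)/\sigma$ are bounded, so normality is equivalent to $\|\F\|=o(\sigma)$. It remains to compare $\|\F\|$ with $S_f$. With $h(t):=\fo(t)e^{-\beta t/2}$, we have
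\begin{equation}\label{Factor}
\F_{xy}=p_x\,h(y-x)\,(1-p_y)\quad(x<y),\qquad\sum_t(L+t)h(t)^2\ll\sigma^2.
\end{equation}

For $j\ge0$, let $\F_j$ keep the entries of $\F$ with $2^j<1+\beta|x-y|\le2^{j+1}$. By \eqref{Factor}, its upper triangle is a convolution operator of norm at most $S_f$, placed between two diagonal contractions. So $\|\F_j\|\le2S_f$. Fix $k\ge3$, and restrict $\F_j$ to the rows and columns in $U_j:=\{x:2^{j-k}\le1+\beta|x|\le2^{j+k}\}$. For each $t$, the discarded pairs $(x,x+t)$ contribute $O(2^{-k}V_t)$ to $V_t$. So the discarded entries have total Hilbert--Schmidt norm $O(2^{-k/2}\sigma)$. Each site lies in at most $2k+1$ of the $U_j$, and therefore
$$\|\F\|\ll kS_f+2^{-k/2}\sigma.$$

Conversely, fix $\delta\in(0,1)$, let $0\le a<b\le2a+L$, and put $M:=\lceil\delta(a+L)\rceil$. Since $p_x$ and $1-p_y$ are at least $\frac12$ for $x<0<y$, formula \eqref{Factor} with $x=-j-\frac12$ and $y=t-\frac12$ gives
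$$\sum_{0\le j<M}\ \sum_{a<t\le b}h(t+j)e^{i(t+j)\theta}\ll\|\F\|\sqrt{M(a+L)}.$$
Each inner sum differs from the one with $j=0$ by at most $2M$ terms, all of index greater than $a$. By \eqref{Factor} and Cauchy--Schwarz, the difference is $O(\sqrt\delta\,\sigma)$. Thus $S_f\ll\delta^{-1/2}\|\F\|+\sqrt\delta\,\sigma$ for large $n$. Hence $\|\F\|=o(\sigma)$ if and only if $S_f=o(\sigma)$. \qed

\subsection{Proof of Theorem~\ref{T3}}\label{SecJoint}
For the indicator $f$ of a single length $t$, we have
\begin{equation}\label{Single}
\mu_f-m_t\ll c_fL\ll(1+\beta t)^2e^{-\beta t},\qquad m_t\ll(1-c_f)^2V_t\le\sigma_t^2\le\Var Y_t\le m_t.
\end{equation}
The last step holds because any two of the indicators in \eqref{Yt} are independent or mutually exclusive. If $m_t\to0$, then $Y_t\to0$ in probability by Theorem~\ref{T1}(1). So we may assume that all $\ell_i>0$, and then $t_i\ll L\log L$. Call the index $i$ \emph{Gaussian} if $\ell_i=\infty$, and \emph{Poisson} otherwise.

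By Theorem~\ref{T1}(1), applied to linear combinations, it suffices to find the joint limit of the variables
$$m_t+P_f(\xi)=Y_t-c_fs_2W_2+\tfrac12c_f(q^2-\E q^2)$$
in the unconditioned model. The last term has norm $O(c_fL)$ and is negligible. The coefficient $c_fs_2$ is $O(\sigma_t)$, and it is $o(1)$ for Poisson indices. Normalize the $Y_{t_i}$ as in the theorem, and pass to a subsequence on which all covariances converge. It suffices to show, by convergence of all cumulants, that the Gaussian coordinates together with $W_2$ become jointly Gaussian, and that the Poisson coordinates become Poisson, independent of each other and of the rest.

Call $e=(x,x+t_i)$ an \emph{edge}, and put $I_e:=(1-\eta_x)\eta_{x+t_i}$. Then $\E I_e\asymp e^{-\beta t_i-\beta\dist(x,[-t_i,0])}$. Expand a cumulant multilinearly in the $I_e$ and the $\xi_x$. A term vanishes unless its edges and sites form a connected set, and a given edge lies in $O(1)$ such tuples. Each term is $O(\E I_e)$ for any edge $e$ that it contains. Hence a cumulant involving $j\ge0$ copies of $W_2$ and at least one unnormalized $Y_{t_i}$ is
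$$\ll(L^{-1/2}\log L)^j\min m_{t_i},$$
where the minimum is over the indices involved. The cumulants of $W_2$ of order at least $3$ are $O(L^{-1/2})$. Since $m_t\le L$, only two kinds of cumulant survive the normalization: those of order $2$ among the Gaussian coordinates and $W_2$, and those among the Poisson coordinates alone.

For the second kind, the tuples which repeat one edge of length $t$ contribute $m_t(1+O(e^{-\beta t}))$. Any other connected tuple contains distinct edges $e,e'$ with a common site, and contributes $O(\E I_eI_{e'}+\E I_e\E I_{e'})$. If their lengths are $s\le t$ and they share the left endpoint, then
$$\sum\E I_eI_{e'}\le\sum_xe^{\beta x}\min(1,e^{-2\beta(x+s)})\ll Le^{-\beta s}=o(1).$$
A common right endpoint is symmetric, and otherwise $I_eI_{e'}=0$. The products $\E I_e\E I_{e'}$ also sum to $o(1)$. So the mixed cumulants tend to $0$, and all cumulants of $Y_{t_i}$ tend to $\ell_i$. The limit law is determined by its moments. \qed

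\begin{remark}
We can now see that the exponent in Theorem~\ref{T1}(1) is optimal. Let $H_f=Y_1$. The Hardy--Ramanujan expansion gives $\E_nY_1=\sum_{j\ge1}p(n-j)/p(n)=L-\frac12+\frac3{\pi^2}+o(1)$, whereas $\mu_f=L-\frac12+\frac3{2\pi^2}+o(1)$. So the means of $(Y_1-\mu_f)/\sigma_f$ and $P_f(\xi)/\sigma_f$ differ by $\asymp n^{-1/4}$. Both variables have bounded moments of all orders, by the convergence of moment generating functions in \cite[\S3]{GOT} and by the proof above. Suppose that (1) held with $n^{-1/4-2\delta}$ for some $\delta>0$. Testing against $y\chi(yn^{-\delta})$, with $\chi$ a smooth cutoff, would bound the difference of the means by $O(n^{-1/4-\delta})$, a contradiction.
\end{remark}

\subsection{Proof of Corollary~\ref{C1}}\label{SecAP}
(1) Let $f$ be the indicator of $\{r,r+t,r+2t,\dots\}$. We allow $t=\infty$, meaning the single length $r$.

Suppose first that $r\le L$, and put $D:=1+L/t$. The sequence $(\omega_j)$ is decreasing and at most $L^2$, so $c=1/t+O(1/L)$. Then \eqref{Jsum} gives $a_x\ll1+\beta|x|$. Also $d_x^2-a_x^2\ll D$, $\sigma^2\asymp LD$ and $S_f\ll D$. Hence $\Lambda_f\ll L^{-1/2}$, and $S_f=o(\sigma)$ if $t\to\infty$. If $t$ is fixed, then $\theta=2\pi/t$ shows that $S_f\gg L\gg\sigma$.

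Suppose next that $r>L$. Then $cL\ll(\beta r)^2e^{-\beta r}$ and $a_x\ll\log(1+e^{\beta(|x|-r)})+cL(1+\beta|x|)$. So $\sum v_x|a_x|^3\ll Le^{-\beta r}\ll m_r\ll\sigma^2$. Also $d_x^2-a_x^2\ll1$ and $S_f\ll1$. In both cases, we conclude that
\begin{equation}\label{LambdaAP}
\Lambda_f\ll m_r^{-1/2}.
\end{equation}
So Theorem~\ref{T1}(3) settles the case $m_r\to\infty$.

If $m_r\to\ell<\infty$, then summing \eqref{Single} shows that $\mu$ and $\sigma$ tend to $0$ for the indicator of $\{r+t,r+2t,\dots\}$. By Theorem~\ref{T1}(1), $H_f=Y_r$ with probability tending to $1$, and Theorem~\ref{T3} gives the Poisson limit. Passing to subsequences completes the proof.

(2) Let $f=\mathbf 1_{\mathcal A}$. Partial summation against the monotone sequences $\omega_t$ and $J(s,\beta t)$ gives $c=\delta+O(L^{-1/2})$ and $a_x\ll\sqrt L(1+\beta|x|)$. Also $d_x^2-a_x^2\ll L$ and $|\fo|\asymp1$. So $\sigma\asymp L$ and $\Lambda_f\ll L^{-1/2}$. By partial summation again, $S_f=o(L)$ is equivalent to the stated condition. \qed

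\subsection{Proof of Theorem~\ref{T2}}
The threshold for signed weights comes from the fact that a polynomial of degree $K$ on $[0,1]$ can concentrate on $[0,K^{-2}]$, but on no smaller scale. Let $R$ be the Fej\'er polynomial of degree $K-1$, defined by $R(\sin^2\vartheta):=\big(\frac{\sin K\vartheta}{K\sin\vartheta}\big)^2$. It satisfies $R(0)=1$, and $0\le R(y)\le\min(1,1/(K^2y))$ on $[0,1]$. We need an inequality of Nikolskii type.

\begin{lemma}\label{Nik}
If $F(z)=U(z)+\alpha\log z$, where $U$ is a real polynomial of degree less than $K$, then $\int_0^1|F|^3\ll K(\int_0^1F^2)^{3/2}$.
\end{lemma}

\begin{proof}
Assume that $\int_0^1F^2=1$. For $j\ge1$, the coefficient of $\log z$ on the $j$th orthonormal Legendre polynomial of $[0,1]$ is $\pm\sqrt{2j+1}/(j(j+1))$. The squares with $j\ge K$ sum to $K^{-2}$, so $|\alpha|\le K$.

The function $G(z):=\int_z^1R(y)\,dy/y$ is $-\log z$ plus a polynomial of degree less than $K$. It satisfies $0\le G(z)\le2\log(1+1/(K^2z))$, so $\int_0^1(G^2+G^3)\ll K^{-2}$. Thus $F+\alpha G$ is a polynomial of degree less than $K$ with $L^2$ norm $O(1)$. Its supremum is $O(K)$, because the $j$th orthonormal Legendre polynomial is bounded by $\sqrt{2j+1}$. Hence $\int_0^1|F|^3\ll K+|\alpha|^3K^{-2}\ll K$.
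\end{proof}

Put $\tau:=\beta T$ and $N:=Le^{-\tau}$. The condition in the theorem says that $N(\log L)^\gamma\to\infty$.

For $\gamma=1$ this means that $m_T\to\infty$, which suffices by \eqref{LambdaAP} and Theorem~\ref{T1}(2). If $m_T$ is bounded along a subsequence, then by Theorem~\ref{T3} the law of $Y_T$ keeps an atom of mass $\gg1$, while $P_f(g)$ has no atoms. This proves case (3).

\smallskip
\noindent\emph{Sufficiency in cases (1) and (2).} Let $N\ge1$, and let $f$ be supported in $[1,T]$ and scaled so that $\sigma=1$. By Theorem~\ref{T1}(2), it is enough to show that
\begin{equation}\label{LambdaT}
\Lambda_f\ll N^{-1/2}\log L,\qquad\text{and that}\qquad\Lambda_f\ll N^{-1/2}\ \text{ if }f\ge0.
\end{equation}
Since $V_t\gg N$ for $t\le T+L$, and $\fo=-c$ beyond $T$, we have $\sum_{t\le T}\fo(t)^2+Lc^2\ll1/N$. So $\fo(t)^2$ and $d_x^2-a_x^2$ are $O(1/N)$ for all $t$ and $x$. As $a_x$ is odd in $x$, this gives
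$$\Lambda_f\ll N^{-1/2}+\sum_{x>0}v_x|a_x|^3.$$
By \eqref{Jsum} and Proposition~\ref{Smooth}, we have
\begin{equation}\label{Atilde}
\widetilde A(s):=\sum_{t\le T}f(t)J(s,\beta t)-cLs=A(s)+O(N^{-1/2}),\qquad L\int\kappa A^2\ll1.
\end{equation}

Consider a general $f$. Proposition~\ref{Smooth} gives $\sup(\rho A)^2\le2\|\rho A\|\|(\rho A)'\|\ll\beta\log L$. So $A(s)^2\ll N^{-1}\log L$ for $0\le s\le\tau+2$. Since $\sum v_xa_x^2\le1$, the sites with $\beta x\le\tau+2$ are acceptable.

For $s\ge\tau+1$, put $z:=e^{\tau+1-s}\in(0,1]$, so that $L\kappa(s)|ds|\asymp N|dz|$. For $t\le T$, the function $J(s,\beta t)$ is a power series in $z$ whose $j$th coefficient is $O(e^{-j})$. Also $\sum|f(t)|\ll L^2N^{-1/2}$. Truncating the series at $K:=\lceil2\log L\rceil$ gives $A(s)=F(z)+O(N^{-1/2})$, with $F$ as in Lemma~\ref{Nik}. By \eqref{Atilde}, $\int_0^1F^2\ll1/N$. Since $\beta|A'|\ll\sup|\fo|\ll N^{-1/2}$, we may compare the remaining sum with an integral:
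$$\sum_{\beta x>\tau+2}v_x|a_x|^3\ll N\int_0^1(|F|^3+N^{-3/2})\,dz\ll KN^{-1/2}.$$
This proves the first bound in \eqref{LambdaT}.

Now let $f\ge0$, so that $c\ge0$. Then $\widetilde A'=D-cL$, where $D(s):=\sum_{t\ne0}f(|t|)\kappa(s-\beta t)\ge0$. Since $\kappa'(s)=-\kappa(s)\tanh(s/2)$, we have $|D'|\le D$ everywhere, and $D'\le-D\tanh\frac12$ for $s\ge\tau+1$. By \eqref{Atilde}, $\int_I\widetilde A^2\ll1/N$ on every unit interval $I\subset[0,\tau+4]$. So $\widetilde A=O(N^{-1/2})$ at some point in each outer third of $I$. By the mean value theorem, $D=cL+O(N^{-1/2})$ at some point of $I$.

Comparing such points in $[\tau+1,\tau+2]$ and $[\tau+3,\tau+4]$ gives $cL\ll N^{-1/2}$. It follows that $D\ll N^{-1/2}$ on $[0,\infty)$, and hence that $A(s)\ll N^{-1/2}(1+\max(0,s-\tau))$ there. Splitting the sum at $\beta x=\tau$ gives $\sum_{x>0}v_x|a_x|^3\ll N^{-1/2}$. This proves the second bound in \eqref{LambdaT}.

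\smallskip
\noindent\emph{Necessity in case (1).} Pass to a subsequence on which $N\ll\log^2L$. Let $K:=\lfloor\delta\log L\rfloor$ with $\delta>0$ small, and put $d:=\lfloor L/K\rfloor$ and $M:=\lfloor\sqrt L\rfloor$. Choose an integer $t_0$ with $Le^{-\beta t_0}\sim\nu K^2$, where the constant $\nu$ is so large that $t_0+2L\le T$. Consider the partial fraction expansion
$$F(z):=\frac{R(z/(1+z))\,(1+z)^{K-1}}{\prod_{j=1}^K(1+ze^{j\beta d})}=\sum_{j=1}^K\frac{f_j}{1+ze^{j\beta d}}.$$
The numerator is a polynomial of size at most $e^{O(K)}$ on $|z|\le1$, and
$$\prod_{i\ne j}|1-e^{(i-j)\beta d}|\ge(\beta d/2)^{K-1}(j-1)!(K-j)!\ge e^{-O(K)}.$$
So $\sum|f_j|\le e^{O(K)}\le L^{1/10}$ if $\delta$ is small enough. For $u>0$ we have $0\le F(u/K^2)\le\min(1,1/u)$, and $F(u/K^2)\to\chi(u):=\sin^2(\sqrt u)/u$ locally uniformly.

Define $f(t_0+jd+m):=f_j/M$ for $1\le j\le K$ and $1\le m\le M$, and $f:=0$ elsewhere. On the support of $f$ we have $V_t\ll\log^3L$ and $\omega_t\ll L\log^4L$. Therefore
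\begin{equation}\label{Negl}
\sum_tf(t)^2V_t+c_f^2L^3\to0.
\end{equation}
Since $\Var|\lambda|=\sum\omega_t\asymp L^3$, formulas \eqref{Yt} and \eqref{PH} show that $P_f(\xi)-\sum\widetilde a_x\xi_x\to0$ in $L^2$, where
$$\widetilde a_x:=\sum_tf(t)J(\beta x,\beta t)=\frac1M\sum_{m=1}^M\Big(F(e^{\beta(t_0+m-x)})-F(e^{\beta(t_0+m+x)})\Big).$$
The same holds with $g$ in place of $\xi$, since the $L^2$ norms agree.

For $x>0$, put $u:=K^2e^{\beta(t_0-x)}$. Then $|\widetilde a_x|\le\min(1,1/u)$, we have $\widetilde a_x-\chi(u)\to0$ locally uniformly in $u$, and the masses $v_x$ approximate the measure $\nu\,du$. The variables $\widetilde a_x\xi_x$ and $\widetilde a_{-x}\xi_{-x}$ have the same law. By dominated convergence,
$$\E\Big(\sum_x\widetilde a_x\xi_x\Big)^j\longrightarrow2\nu\int_0^\infty\chi(u)^j\,du>0\qquad(j=2,3),$$
and the fourth moment is bounded. So every limit law of $P_f(\xi)$ has mean zero and a nonzero third moment. By Theorem~\ref{T1}(1), the same is true of $H_f-\mu_f$. But $P_f(g)$ converges to a centered Gaussian, so $\mathcal D_n(f)\not\to0$.

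\smallskip
\noindent\emph{Necessity in case (2).} Pass to a subsequence on which $N\ll1$, and choose $t_0$ as above with $K=1$. Let $f$ be $\beta$ times the indicator of $(t_0,t_0+L]$. Then \eqref{Negl} holds, and the same argument applies with $\chi(u):=\int_0^1(1+ue^r)^{-1}dr$. Scaling $f$ does not change $\mathcal D_n(f)$, so the proof is complete. \qed

\subsection{Proof of Corollary~\ref{C2}}
Put $y_t:=te^{-\beta t}$ and $T_1:=L(\frac12\log n-20)$. We use the following facts from \cite[Propositions 1--3]{PS}. The proportion of partitions of $n$ with $Y_s=0$, that is, of $s$-cores, is $O(n^{-10})$ for $s\le T_1$, and it is $e^{-y_s}+O(n^{-1/12})$ for $s>T_1$. Also, for $1\le t\le n$,
\begin{equation}\label{Parts}
p(n-t)/p(n)=e^{-\beta t}\big(1+O(\min(1,tn^{-3/4}))\big).
\end{equation}

Let $\lambda$ and $\mu$ be independent random partitions of $n$. Then $(Z_{II}(n)-Z_I(n))/p(n)^2$ is the probability that $Y_{\mu_1}(\lambda)>0$ and that $Y_s(\lambda)=0$ for some part $s<\mu_1$ of $\mu$. The parts $s\le T_1$ contribute $O(n^{-9})$. The rest is at most
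\begin{equation}\label{Union}
\sum_{T_1<s<t}\frac{p(n-s-t)}{p(n)}\,\Pr\big(Y_s(\lambda)=0,\ Y_t(\lambda)>0\big).
\end{equation}
For $t>T_1$ we have $e^{-\beta t}\ll(y_t-y_{t+1})/\log n$. When $y_t$ lies in a compact subset of $(0,\infty)$, we have more precisely $e^{-\beta t}\sim2(y_t-y_{t+1})/\log n$. Also $\sum_{t>T_1}e^{-\beta t}\ll1$. So, for fixed small $\delta>0$ and large $n$, the pairs outside the range $\delta\le y_t<y_s\le1/\delta$ contribute $O(\delta/\log^2n)$ to \eqref{Union}.

Theorem~\ref{T3} applies to every sequence of pairs in this range, after passing to a subsequence. So the probability in \eqref{Union} is $e^{-y_s}(1-e^{-y_t})+o(1)$, uniformly in the range. By \eqref{Parts}, the probability that $\mu$ has the parts $s$, $t$ and a further part at least $s$ is $\ll e^{-\beta(s+t)}Le^{-\beta s}=o(e^{-\beta(s+t)})$. Thus the disjoint events $(\mu_1,\mu_2)=(t,s)$ have probabilities $\sim e^{-\beta(s+t)}$, and they give a lower bound matching \eqref{Union}. Letting $\delta\to0$, we obtain
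$$\frac{Z_{II}(n)-Z_I(n)}{p(n)^2}\sim\frac4{\log^2n}\iint_{0<y<y'}(1-e^{-y})e^{-y'}\,dy\,dy'=\frac2{\log^2n}.$$
This proves the corollary. \qed

\end{document}
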